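\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb, enumerate, geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\iid}{i.i.d.}
\newcommand{\fvffiid}{fv-ffiid}

\title[A short proof of finitary coding for the Ising model]{A short proof of finitary coding for the sub-critical Ising model, with exponential tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Spinka~\cite{Sp} proved that the sub-critical Ising model on $\Z^d$, and more generally the limiting distribution of any exponentially uniformly ergodic probabilistic cellular automaton, can be coded from a finite-valued \iid\ process with a coding radius having stretched-exponential tails. We give a short proof, made of one local rule and one Peierls estimate. The proof yields exponential tails, and so also settles two questions left open in~\cite{Sp}.
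\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Let $Y=(Y_v)_{v\in\Z^d}$ be an \iid\ process with values in a finite set $T$, and let $\mu$ be a probability measure on $S^{\Z^d}$, with $S$ finite. A \emph{coding} of $\mu$ from $Y$ is a measurable map $\varphi\colon T^{\Z^d}\to S^{\Z^d}$ which commutes with translations and for which $\varphi(Y)$ has law $\mu$. Its \emph{coding radius} $R$ is the least $n$ such that the values of $Y$ within distance $n$ of the origin determine $\varphi(Y)_\zero$. If some such coding has $R<\infty$ almost surely, then $\mu$ is a finitary factor of a finite-valued \iid\ process, or \emph{\fvffiid}. We add \emph{with exponential tails} if $\Pr(R\ge n)\le Ce^{-cn}$ for some $C,c>0$ and all $n$. This is stronger than \emph{stretched-exponential tails}, where the bound is $Ce^{-n^c}$. Either bound makes the expected coding volume $\E R^d$ finite.

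A Gibbs measure for the \emph{Ising model} at inverse temperature $\beta>0$ is a law on configurations $\sigma\in\{-1,1\}^{\Z^d}$ under which, given all other spins, $\sigma_v=s$ with probability proportional to $\exp(\beta s\sum_{u\sim v}\sigma_u)$. Below the critical value $\beta_c(d)$ there is exactly one such measure.

\begin{theorem}\label{thm:ising}
For $d\ge2$ and $\beta<\beta_c(d)$, the Ising Gibbs measure on $\Z^d$ is \fvffiid\ with exponential tails.
\end{theorem}

The same argument covers the other two examples of~\cite{Sp}. A Gibbs measure for \emph{proper $q$-colorings} is a law on proper colorings of $\Z^d$ by $\{1,\dots,q\}$ under which the coloring of any finite set, given the colors outside it, is uniform among the proper extensions. It is unique in the range of $q$ considered here.

\begin{theorem}\label{thm:colorings}
For $d\ge2$ and $q\ge4d(d+1)$, the Gibbs measure for proper $q$-colorings of $\Z^d$ is \fvffiid\ with exponential tails.
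\end{theorem}

For a translation-invariant nearest-neighbor Markov random field with values in a finite set $S$, let $\gamma_s$ be the smallest conditional probability of seeing $s$ at the origin, over all configurations of positive probability on the neighbors of the origin. The field satisfies \emph{high-noise} if $\gamma:=\sum_{s}\gamma_s>1-\frac1{2d}$.

\begin{theorem}\label{thm:noise}
Every translation-invariant Markov random field satisfying high-noise is \fvffiid\ with exponential tails.
\end{theorem}

All three are consequences of Theorem~\ref{thm:main}, which concerns probabilistic cellular automata (PCAs). With stretched-exponential tails in place of exponential ones, these four theorems are the main results of~\cite{Sp}. Questions~6.1 and~6.2 there ask for Theorems~\ref{thm:ising} and~\ref{thm:main} as stated here.

\smallskip
\noindent{\bf Background.}
Van den Berg and Steif~\cite{BS} adapted coupling from the past~\cite{PW} to show that the sub-critical Ising measure is \fvffiid, and H\"aggstr\"om and Steif~\cite{HS} did the same for high-noise fields. Coupling from the past reads an unbounded number of random variables at each vertex. The difficulty is to supply them from a finite-valued source without looking far away. Spinka~\cite{Sp} did this with finite expected coding volume, as van den Berg and Steif had asked. Later, Meyerovitch and Spinka~\cite{MS} showed that every finite-valued finitary factor of an \iid\ process is \fvffiid, but their theorem does not bound the coding radius. The closest work to ours is~\cite{Sp}; we compare the two proofs, and list the ideas we borrow, in Section~\ref{sec:compare}. No result of~\cite{Sp} is used below.

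\smallskip
\noindent{\bf Notation.}
We measure distances in $\Z^d$ and $\Z^{d+1}$ in the $\ell_\infty$-norm $|\cdot|$; using the graph distance would change $R$ by a factor of at most $d$. The word \emph{neighbor} always refers to the usual nearest-neighbor graph. We write $B_n:=\{v\in\Z^d:|v|\le n\}$, $e_1:=(1,0,\dots,0)\in\Z^d$ and $\N:=\{0,1,\dots\}$.

\smallskip
\noindent{\bf Organization.}
Section~\ref{sec:pca} states Theorem~\ref{thm:main} and derives the three theorems above. Section~\ref{sec:general} reduces it to the case of a PCA which usually forgets its initial state in a single step. The coding is defined in Section~\ref{sec:algo} and analyzed in Section~\ref{sec:proof}. Section~\ref{sec:open} contains two questions.

\section{Finitary codings for limiting distributions of PCAs}\label{sec:pca}

A \emph{PCA of range $r\ge1$} consists of finite sets $S$ and $A$, a probability measure $\nu$ on $A$, and a function $f\colon S^{B_r}\times A^{B_r}\to S$. We call the elements of $A$ \emph{letters}. A layer of letters $w\in A^{\Z^d}$ acts on $\xi\in S^{\Z^d}$ by
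\[ F_w(\xi)_v:=f\big((\xi_{v+u})_{u\in B_r},(w_{v+u})_{u\in B_r}\big), \]
and one step of the PCA applies $F_w$ with a fresh layer of independent letters of law $\nu$. Let $W=(W_{v,i})_{v\in\Z^d,\,i\ge1}$ be \iid\ with law $\nu$, let $W_i$ be its $i$-th layer, and put
\[ \epsilon_n:=\Pr\big(\text{the map }\xi\mapsto (F_{W_1}\circ\cdots\circ F_{W_n})(\xi)_\zero\text{ is not constant}\big). \]
Following~\cite{Sp}, the PCA is \emph{uniformly ergodic} if $\epsilon_n\to0$, and \emph{exponentially uniformly ergodic} if $\epsilon_n$ decays exponentially.

Once the map in this definition is constant, it remains the same constant for all larger $n$. Hence, for a uniformly ergodic PCA, the limits
$\omega_{v,i}:=\lim_{n\to\infty}(F_{W_i}\circ\cdots\circ F_{W_n})(\xi)_v$
exist almost surely, do not depend on $\xi$, and satisfy
\begin{equation}\label{eq:rec}
\omega_{v,i}=f\big((\omega_{v+u,i+1})_{u\in B_r},(W_{v+u,i})_{u\in B_r}\big).
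\end{equation}
Since $(F_{W_1}\circ\cdots\circ F_{W_n})(\xi)$ is distributed as the state after $n$ steps, the PCA converges weakly, from every initial state, to the law of $(\omega_{v,1})_{v\in\Z^d}$. This law is its \emph{limiting distribution}, and no other law is stationary.

\begin{theorem}\label{thm:main}
If a PCA is exponentially uniformly ergodic, then its limiting distribution is \fvffiid\ with exponential tails.
\end{theorem}

To apply the theorem we need a suitable PCA for each model. These are all known, and are versions of the following heat-bath dynamics. Every vertex tosses a fair coin, and is \emph{updated} if it gets heads while its neighbors all get tails; this has probability $\alpha:=2^{-2d-1}$. An updated vertex resamples its value from the conditional law given its neighbors. Updated vertices are never adjacent, so the Markov random field in question is stationary. We write $Z_n(v)$ for the set of values found at $v$ after $n$ steps as the initial state varies, so that $\epsilon_n=\Pr(|Z_n(\zero)|>1)$.

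\subsection{The Ising model -- proof of Theorem~\ref{thm:ising}}
We use the same mixing input as~\cite{Sp}. It is due to van den Berg and Steif, and rests on a theorem of Martinelli and Olivieri~\cite{MO}.

\begin{proposition}[{\cite[proof of Theorem~4.1]{BS}}]\label{prop:BS}
For $d\ge2$ and $\beta<\beta_c(d)$, some exponentially uniformly ergodic PCA has the Ising Gibbs measure as its limiting distribution.
\end{proposition}

Together with Theorem~\ref{thm:main}, this gives Theorem~\ref{thm:ising}. \qed

\subsection{High-noise fields -- proof of Theorem~\ref{thm:noise}}
As in~\cite{HS}, an updated vertex takes the value $s$ with probability $\gamma_s$ regardless of its neighbors. With the remaining probability $1-\gamma$, it samples from what is left of the conditional law (arbitrarily, if the neighbors form a null configuration). There are finitely many configurations of the neighbors, so a finite alphabet suffices. An update can leave $|Z_{n+1}(\zero)|>1$ only if it is of the second kind and $|Z_n(u)|>1$ for some neighbor $u$. Thus
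$\epsilon_{n+1}\le(1-\alpha)\epsilon_n+2d\alpha(1-\gamma)\epsilon_n$.
As $2d(1-\gamma)<1$, Theorem~\ref{thm:main} applies. \qed

\subsection{Proper colorings -- proof of Theorem~\ref{thm:colorings}}
This is Huber's bounding chain argument~\cite{Hu}, as adapted in~\cite{Sp}. An updated vertex orders the colors uniformly at random and takes the first one absent from its neighbors. Let $m_n:=\E\big[|Z_n(\zero)|\1_{\{|Z_n(\zero)|>1\}}\big]\ge\epsilon_n$. Condition on the first $n$ steps and on the origin being updated next. Its new color is among the first $2d+1$ in the order, so $|Z_{n+1}(\zero)|\le2d+1$.

Let $H$ be the union of the sets $Z_n(u)$ of size one, over neighbors $u$ of the origin, and let $H'$ be the union of the larger ones. The first color outside $H$ is uniform on the complement of $H$. Unless it lies in $H'$, it is the new color for every initial state. Since $|H|\le2d-1$ whenever $H'\neq\emptyset$, we get
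\[ m_{n+1}\le(1-\alpha)m_n+\alpha\,\frac{2d(2d+1)}{q-2d+1}\,m_n . \]
The fraction is less than $1$ when $q\ge4d(d+1)$, so Theorem~\ref{thm:main} applies. \qed

\section{A general result and proof of Theorem~\ref{thm:main}}\label{sec:general}

When a single step of the PCA is very likely to forget the past, two letters per vertex are enough.

\begin{proposition}\label{prop:main}
There are $c,k>0$, depending only on $d$, with the following property. If a uniformly ergodic PCA of range $r$ has $\epsilon_1\le cr^{-k}$, then its limiting distribution has a coding with exponential tails from the \iid\ process with marginal $\nu\times\nu$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Regard $L$ consecutive steps of a PCA of range $r$ as a single step. This defines a uniformly ergodic PCA with alphabet $A^L$, range $rL$ and the same limiting distribution, whose $\epsilon_1$ is the $\epsilon_L$ of the original. For large $L$ we have $\epsilon_L\le c(rL)^{-k}$, and Proposition~\ref{prop:main} applies.
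\end{proof}

\section{The algorithm}\label{sec:algo}

From now on we fix a PCA as in Proposition~\ref{prop:main}.

\subsection{Informal description}
To compute $\omega_{v,1}$ from~\eqref{eq:rec}, the first layer of $W$ is usually enough. Deeper letters are needed only behind the rare places where $f$ really depends on its first argument. We therefore spend one letter per vertex on the first layer, and put the other on a conveyor belt which moves at unit speed in direction $-e_1$. A vertex that needs a deeper letter takes the first one the belt brings to it.

\subsection{Formal definition}
We call $(u,0)\in\Z^d\times\N$ a \emph{spare}. For $i\ge1$, we call $(u,i)$ the \emph{cell} of \emph{depth} $i$ in \emph{column} $u$. The \emph{window} of the cell $(v,i)$ is $(v+B_r)\times\{i\}$. Let $(X_z)_{z\in\Z^d\times\N}$ be \iid\ with law $\nu$. The algorithm reads only the source
\[ Y_u:=(X_{u,0},X_{u,1}),\qquad u\in\Z^d; \]
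the remaining letters serve only in the analysis.

At time $0$, each spare $(u,0)$ is \emph{unused} and carries $X_{u,0}$, each cell $(u,1)$ is \emph{filled} with $X_{u,1}$, and all other cells are \emph{empty}. At any given time:
\begin{itemize}
\item a cell is \emph{bad} if its whole window is filled, with letters $w$ such that $f(\cdot,w)$ is not constant;
\item a cell $(u,i)$ is \emph{waiting} if it is empty and some cell $(v,i-1)$ with $|u-v|\le2r$ is bad.
\end{itemize}
Step $t\ge1$, which leads from time $t-1$ to time $t$, applies the following rule to all $u$ at once.

\begin{quote}
\emph{If column $u$ contains a waiting cell and the spare $(u+te_1,0)$ is unused, move the letter of this spare into the waiting cell of least depth in column $u$. The spare is now used and the cell is filled.}
\end{quote}
Different columns are offered different spares in each step, so no conflicts arise. A filled cell keeps its letter forever.

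\subsection{Comparison with earlier algorithms}\label{sec:compare}
Passing unused randomness along a line is the common idea of \cite{BS,HHPR,Sp}, and we take it from there. In~\cite{Sp}, each vertex runs a simulator that collects letters for a whole space-time cone. This calls for priorities between simulators, a large deviation bound for sums of dependent cone volumes, and a separate argument that information travels at most $O(t^2)$ in $t$ steps. The last two are also where exponential tails are lost.

Here letters are requested only directly behind bad cells, and each column serves only itself. The algorithm is then a finite-range rule, so information travels at bounded speed, and only one estimate remains to be proved. The price is that we use the recursion~\eqref{eq:rec}. We do not recover the auxiliary Propositions~3.1 and~3.2 of~\cite{Sp}, which concern abstract stopping processes.

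Treating the backward dependencies as a sub-critical percolation is a familiar idea; see~\cite{HS,LS}. Explaining a long delay by a large connected set of rare events is in the spirit of Toom's contours~\cite{To} and the witness trees of Moser and Tardos~\cite{MT}, and the way we count such sets is standard.

\section{Proof of Proposition~\ref{prop:main}}\label{sec:proof}

We first record what can be read off the rule.

\begin{claim}\label{cl:basic}
\leavevmode
\begin{enumerate}[(a)]
\item At time $t$, filled cells have depth at most $t+1$ and waiting cells have depth at most $t+2$.
\item The contents of column $u$ at time $t$ are determined by the restriction of $Y$ to $u+B_{3rt}$.
\item If a cell is waiting at time $t\ge1$, then some cell within distance $3r$ of it was waiting at time $t-1$.
\item If a cell in column $u$ is waiting at time $t-1$, then the spare $(u+te_1,0)$ is used by time~$t$.
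\end{enumerate}
\end{claim}

\begin{proof}
Part (a) follows by induction, and (d) restates the rule. For (b), let the state of $u$ at time $t$ consist of the contents of column $u$, together with the letter of the spare $(u+te_1,0)$ and whether it is used. At time $0$ this is a function of $Y_u$. The waiting cells of column $u$ are determined by the columns within distance $3r$, and the spare offered to $u$ in step $t$ belongs to the state of $u+e_1$ at time $t-1$. So each state is a function of the previous states within distance $3r$. For (c), either the cell itself was waiting at time $t-1$, or the bad cell responsible for it had its window completed in step $t$. In the second case, a cell of that window was waiting at time $t-1$.
\end{proof}

For a cell $x$, let $W_x$ be the letter placed in $x$ if it is ever filled, and $W_x:=X_x$ otherwise. The proposition follows from two lemmas.

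\begin{lemma}\label{lem:iid}
The field $W$ is \iid\ with law $\nu$.
\end{lemma}

\begin{lemma}\label{lem:wait}
For a suitable choice of $c$ and $k$, there is $a=a(d,r)>0$ such that any given cell is waiting at time $t$ with probability at most $2e^{-at}$.
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:main}}
By Lemma~\ref{lem:iid}, we may define $\omega$ from $W$ as in Section~\ref{sec:pca}, and $(\omega_{v,1})_{v}$ has the limiting distribution. Let $G_t$ be the event that no cell in the columns $u\in B_{r(t+2)}$ is waiting at time $t$. By Claim~\ref{cl:basic}(a) and Lemma~\ref{lem:wait},
\begin{equation}\label{eq:G}
\Pr(G_t^c)\le 2(t+2)\,|B_{r(t+2)}|\,e^{-at}.
\end{equation}

On $G_t$, we can compute $\omega_{\zero,1}$ recursively from the contents of these columns at time $t$. Suppose that we need $\omega_{v,i}$, where $|v|\le r(i-1)$ and the window of $(v,i)$ is filled; this is the case for $(\zero,1)$. If $(v,i)$ is not bad, then~\eqref{eq:rec} gives $\omega_{v,i}$ from the letters in the window alone. If it is bad, we also need $\omega_{v',i+1}$ for $v'\in v+B_r$. The windows of these cells consist of cells $(u,i+1)$ with $|u-v|\le2r$, and $|u|\le r(t+2)$ because $i\le t+1$. They are therefore filled, since otherwise they would be waiting, and the recursion continues. It terminates because filled cells have depth at most $t+1$.

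By Claim~\ref{cl:basic}(b), both $G_t$ and the result of this computation are determined by the restriction of $Y$ to $B_{r(4t+5)}$. Let $\varphi(Y)_\zero$ be the result for the first $t$ such that $G_t$ occurs (and a fixed symbol if there is none), and define $\varphi(Y)_v$ by translation. The whole construction commutes with translations, so $\varphi(Y)=(\omega_{v,1})_v$ almost surely. Finally, $R\le r(4t+5)$ on $G_t$, so $R$ has exponential tails by~\eqref{eq:G}. \qed

\subsection{Proof of Lemma~\ref{lem:iid}}
The point is that the destination of a letter is chosen before the letter is looked at. Let $\cF_t$ be generated by the first layer of cells and by the moves (spare, cell and letter) made in the first $t$ steps. We claim that, given $\cF_t$, the letters $X_z$ indexed by the spares that are unused and the cells that are empty at time $t$ are \iid\ with law $\nu$. This holds for $t=0$. The spare--cell pairs of step $t+1$ are $\cF_t$-measurable, so passing to $\cF_{t+1}$ reveals only the letters of an $\cF_t$-measurable set of unused spares. The claim follows by induction.

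Let $W^t_x$ be the letter in $x$ if $x$ is filled at time $t$, and $X_x$ otherwise. The fields $W^t$ and $W^{t+1}$ agree on the cells filled at time $t$, where they are $\cF_t$-measurable. On the other cells, each consists of distinct members of the conditionally \iid\ family above, selected in an $\cF_t$-measurable way. Hence $W^t$ and $W^{t+1}$ have the same law. Since $W^0$ is \iid\ with law $\nu$ and $W^t\to W$ pointwise, so is $W$. \qed

\subsection{Proof of Lemma~\ref{lem:wait}}
Join two points of $\Z^d\times\N$ if their distance is at most $4r$. A \emph{witness} is a finite connected set $K$ such that
\begin{itemize}
\item every cell in $K$ is waiting at some time, and
\item every spare in $K$ is eventually used, and the cell that receives its letter is in $K$.
\end{itemize}
Distinct spares fill distinct cells, so at least half of the points of a witness are cells.

\smallskip\noindent
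{\bf Step 1: A long wait produces a large witness.}
We show by induction on $t$ that \emph{if $x=(u,i)$ is waiting at time $t$, then there is a witness $K(x,t)$ containing $x$ and a point within distance $3r$ of $(u+te_1,0)$.}

If $t=0$, then $i=2$ and we take $\{x\}$. Let $t\ge1$. By Claim~\ref{cl:basic}(c), a cell $x'=(u',i')$ within distance $3r$ of $x$ is waiting at time $t-1$. By Claim~\ref{cl:basic}(d), the spare $s:=(u'+te_1,0)$ is used in some step $t''\le t$. The cell $x''=(u'',i'')$ which it fills is waiting at time $t''-1$, and $u''+t''e_1=u'+te_1$. Set
\[ K(x,t):=K(x',t-1)\cup K(x'',t''-1)\cup\{s,x\}. \]
Each of the first two sets has a point within distance $3r$ of $(u'+(t-1)e_1,0)$, and this point equals or is joined to $s$. Also $x$ equals or is joined to $x'$. So $K(x,t)$ is connected, and it is a witness because it contains $x''$. As $s$ is within distance $3r$ of $(u+te_1,0)$, the induction is complete.

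The set $K(x,t)$ has diameter at least $t-3r$, and therefore at least $t/(4r)$ points.

\smallskip\noindent
{\bf Step 2: Large witnesses are unlikely.}
Put $D:=(12r+1)^d$ and $\kappa:=16rD$. Call a cell $(u,i)$ with $i\ge2$ \emph{marked} if $f(\cdot,(W_{v+z,i-1})_{z\in B_r})$ is non-constant for some $v\in u+B_{2r}$. Every cell of a witness is marked. By Lemma~\ref{lem:iid}, a given cell is marked with probability at most $D\epsilon_1$. This event depends only on $W$ in the region $(u+B_{3r})\times\{i-1\}$, and each such region meets at most $D$ of them, itself included.

Suppose that $x$ is waiting at time $t$, and let $n:=|K(x,t)|$. From the cells of $K(x,t)$ we can greedily choose $m\ge n/(2D)\ge t/(8rD)$ cells whose regions are pairwise disjoint. List them as $x_1,\dots,x_m$ in the order in which they are met by a walk around a spanning tree of $K(x,t)$, started at $x_0:=x$. The walk makes fewer than $2n$ steps, each of length at most $4r$, so
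\begin{equation}\label{eq:tour}
\sum_{j=1}^m|x_j-x_{j-1}|\le8rn\le\kappa m .
\end{equation}
For fixed $x$ and $m$, the number of sequences satisfying~\eqref{eq:tour} is at most
\[ \sum_{z_1,\dots,z_m\in\Z^{d+1}}e^{m-(|z_1|+\cdots+|z_m|)/\kappa}=N^m,
\qquad\text{where}\quad N:=e\sum_{z\in\Z^{d+1}}e^{-|z|/\kappa}\le e\big(3(d+1)\kappa\big)^{d+1}. \]
A fixed sequence of $m$ cells with disjoint regions is entirely marked with probability at most $(D\epsilon_1)^m$. Since $ND$ is bounded by a polynomial in $r$ depending only on $d$, we can choose $c$ and $k$ so that $\epsilon_1\le cr^{-k}$ implies $ND\epsilon_1\le\frac12$. Then
\[ \Pr(x\text{ is waiting at time }t)\le\sum_{m\ge t/(8rD)}2^{-m}\le2\cdot2^{-t/(8rD)}. \tag*{\qed} \]

\section{Open questions}\label{sec:open}

Our source has much more entropy than the measure it codes. The entropy can be made nearly optimal if one gives up control of the coding radius~\cite{MS}. For finite-state Markov chains on $\Z$, nearly optimal entropy and exponential tails can be had together~\cite{HHPR}.

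\begin{question}
In Theorem~\ref{thm:ising}, can the entropy of the \iid\ process be taken arbitrarily close to that of the Ising measure?
\end{question}

The sub-critical random-cluster model with $q\ge1$ is \fvffiid\ with stretched-exponential tails~\cite{HaS}. Its heat-bath dynamics has unbounded range in general, so Theorem~\ref{thm:main} does not apply to it directly.

\begin{question}
Is the sub-critical random-cluster measure \fvffiid\ with exponential tails for every $q\ge1$?
\end{question}

\end{document}
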